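\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{inv}{Invariance Principle}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[A short proof of $C^r$-density of non-uniform hyperbolicity]{A short proof of the $C^r$-density of non-uniform hyperbolicity in partially hyperbolic symplectic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marin's theorem on the $C^r$-density of non-uniform hyperbolicity among accessible, center bunched, partially hyperbolic symplectic diffeomorphisms with 2-dimensional center. The Invariance Principle is combined with a counting argument and a maximum principle. The proof needs no periodic point and no pinching condition, and it gives a residual set.
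\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Uniform hyperbolicity explains a great deal about a dynamical system, but many systems lack it. Pesin \cite{P} showed that much of the theory survives if one only asks that the Lyapunov exponents be non-zero almost everywhere. This property is called \emph{non-uniform hyperbolicity}, and one would like to know how common it is.

For a partially hyperbolic diffeomorphism only the center exponents are in question. Shub and Wilkinson \cite{SW} removed a zero center exponent from certain skew-products, and Baraviera and Bonatti \cite{BB} developed their idea into a general $C^1$ perturbation of the sum of the center exponents. For symplectic maps the $C^1$ picture is the opposite one: by Bochi \cite{B}, a generic map that is not Anosov has vanishing center exponents.

Marin \cite{M} proved that this changes in the $C^r$ topology, $r\geq 2$. An accessible partially hyperbolic symplectic diffeomorphism with 2-dimensional center, which is suitably pinched and bunched and has a periodic point, can be approximated by non-uniformly hyperbolic ones. Liang, Marin and Yang \cite{LMY} added openness, and Saghin \cite{S} constructed the relevant holonomies without pinching. The version in the recent survey \cite[Theorem 7.6]{MP} still assumes a periodic point. We prove the following statement, which contains Marin's theorem.

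\begin{teoA}
Let $2\leq r\leq\infty$ and let $f$ be a partially hyperbolic symplectic $C^r$ diffeomorphism that is accessible, center bunched and has 2-dimensional center bundle. Then $f$ can be $C^r$-approximated by non-uniformly hyperbolic symplectic diffeomorphisms.
\end{teoA}

As in \cite{M}, the starting point is the Invariance Principle, which goes back to Furstenberg \cite{F} and Ledrappier \cite{L} and was developed in \cite{BGV,AV1,ASV}. If the two center exponents coincide, the holonomies preserve a continuous family of probability measures on the projectivized center bundle. Following \cite{BGV,ASV,M}, we destroy such families by changing the derivative at a corner of an $su$-path.

The difficulty in \cite{M} is that the orbits of the other corners return to the support of the perturbation. The path, the center bundle and the holonomies then all move. Controlling them takes a slowly recurrent loop, exponential estimates for each of the three, the deformation paths from the proof of stable accessibility, and a study of limits of disintegrations. Hyperbolic and elliptic periodic points also need separate arguments.

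We use paths whose corners \emph{never} return. The perturbation then moves neither the paths nor the splitting along them, and its effect on the holonomy is given by an exact formula. Our paths are only almost closed, but a maximum principle shows that this is enough. No lemma of \cite{M} is used. Apart from textbook results, the proof rests on the Invariance Principle and on facts (F1)--(F4) below, all of which are also inputs to \cite{M}.

Several ingredients are borrowed. Proposition \ref{hol} is a form of Saghin's result \cite{S}, proved by the telescoping argument of \cite{BGV,ASV}. Lemma \ref{escape} is the usual nested-disk construction of non-dense orbits; compare Wu \cite{Wu}. Carrying a small displacement around the manifold along $su$-paths, as in Section \ref{sec.acc}, is an idea from Wilkinson's work on the cohomological equation \cite{W}; see also \cite{ASV,KS}. The penalized maximum in Section \ref{sec.dis} is a standard device for viscosity solutions \cite{CIL}. To our knowledge, the counting construction of Section \ref{sec.pert} and its combination with these tools are new.

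\section{Preliminaries and Statements}

Throughout, $M$ is a closed manifold and $2\leq r\leq\infty$. The symbol $*$ stands for a symplectic form $\omega$ or a smooth volume form $\mu$. Maps that preserve it are called \emph{conservative}, and $\Diff^r_*(M)$ is the Baire space of conservative $C^r$ diffeomorphisms.

A diffeomorphism $f$ is \emph{partially hyperbolic} if it has an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles such that, for some Riemannian metric and all unit vectors $v^s\in E^s_x$, $v^c\in E^c_x$, $v^u\in E^u_x$,
\begin{equation}\label{ph}
|Df v^s|<\nu(x)<\gamma(x)<|Df v^c|<\widehat\gamma(x)^{-1}<\widehat\nu(x)^{-1}<|Df v^u|.
\end{equation}
Here $\nu,\widehat\nu,\gamma,\widehat\gamma$ are positive continuous functions with $\nu,\widehat\nu<1$. The map is \emph{center bunched} if they can be chosen with
\begin{equation}\label{cb}
\nu<\gamma\widehat\gamma\quad\text{and}\quad\widehat\nu<\gamma\widehat\gamma.
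\end{equation}
The inequalities are strict, so we may take the metric and the functions smooth. We write $\gamma_n(x)=\gamma(x)\gamma(fx)\cdots\gamma(f^{n-1}x)$, and likewise for the other functions.

The bundles $E^s$ and $E^u$ are tangent to invariant foliations $W^s$ and $W^u$. We denote by $W^s(x,\ell)$ and $W^u(x,\ell)$ the closed disks of radius $\ell$ about $x$ in the leaves. An \emph{$su$-path} is a finite sequence of points, its \emph{nodes}, in which each consecutive pair, called a \emph{leg}, lies in one leaf of $W^s$ or of $W^u$. The length of a leg is measured in that leaf. The map is \emph{accessible} if any two points are joined by an $su$-path.

We use the following published results.
\begin{enumerate}[label=(F\arabic*)]
\item \cite{HPS} Conditions \eqref{ph} and \eqref{cb} persist under $C^1$-small perturbations, with the same metric and functions. The bundles and the leaf disks depend continuously on the point and on the map. The bundles and leaves are characterized by rates, as $n\to+\infty$: for $v\in T_xM$,
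\begin{align*}
v\in E^s_x&\iff |Df^nv|=O(\nu_n(x)),\\
v\in E^s_x\oplus E^c_x&\iff |Df^nv|=O(1/\widehat\gamma_n(x)),\\
y\in W^s(x)&\iff d(f^nx,f^ny)=O(\nu_n(x)).
\end{align*}
The symmetric statements hold for $f^{-1}$.
\item \cite{HPS,PSW} If $f$ is $C^2$, the three bundles and the two foliations are $\beta$-H\"older for some $\beta>0$. For $W^s$ this means that if $x\in W^s(y,1)$ and $y'$ is close to $y$, then some $x'\in W^s(y',2)$ satisfies $d(x,x')\leq C\,d(y,y')^\beta$. The same holds for $W^u$.
\item \cite{AV2} Accessibility is a $C^1$-open property when $\dim E^c=2$.
\item \cite{BW} A $C^2$ volume-preserving, center bunched, accessible diffeomorphism is ergodic.
\end{enumerate}

\begin{defn}
$CB^r_*(M)$ is the set of partially hyperbolic $f\in\Diff^r_*(M)$ that are accessible, center bunched and have $\dim E^c=2$.
\end{defn}

This set is open, by (F1) and (F3). By (F4), each of its elements has two center exponents $\lambda^c_1\geq\lambda^c_2$ that are constant almost everywhere.

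\begin{obs}
The class $B^r_*(M)$ of \cite{M} is contained in $CB^r_*(M)$. Its definition requires, for some $\alpha>0$ and some positive functions $\chi<\nu$ and $\widehat\chi<\widehat\nu$, that
$\nu<\gamma\chi^\alpha$, $\widehat\nu<\widehat\gamma\widehat\chi^\alpha$ and $\nu^\alpha,\widehat\nu^\alpha<\gamma\widehat\gamma$.
The first two inequalities give $\nu\widehat\nu<(\nu\widehat\nu)^\alpha$, so $\alpha<1$. The last two then give \eqref{cb}.
\end{obs}

Theorem A will be deduced from the next statement, which also covers volume-preserving maps.

\begin{teoB}
Let $f_0\in CB^r_*(M)$. If $*=\omega$, assume that $\dim E^s=\dim E^u$. Then $\lambda^c_1>\lambda^c_2$ on a residual subset of some neighborhood of $f_0$ in $\Diff^r_*(M)$.
\end{teoB}

The assumption on the dimensions costs nothing, by a well-known symmetry.

\begin{lema}\label{symp}
Let $f\in CB^r_\omega(M)$. If $\dim E^s\neq\dim E^u$, then $f$ is non-uniformly hyperbolic. Otherwise $\lambda^c_1=-\lambda^c_2$, and $E^c$ is $\omega$-orthogonal to $E^s\oplus E^u$.
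\end{lema}

\begin{proof}
Oseledets spaces with exponents $\lambda$ and $\lambda'$ are $\omega$-orthogonal unless $\lambda+\lambda'=0$. Hence the spectrum is symmetric about $0$, with multiplicities, and $0$ has even multiplicity. The stable exponents are negative, the unstable ones are positive, and the center ones lie strictly between these two groups. So if one center exponent vanishes, both do, and $\dim E^s=\dim E^u$. This proves the first claim.

If the dimensions agree, the center exponents are the two middle ones, $\pm\lambda^c_1$, and all the others are larger in absolute value. This gives the orthogonality almost everywhere, hence everywhere by continuity.
\end{proof}

Fix $f_0$ as in Theorem B. Let $\U\subset CB^r_*(M)$ be a small open neighborhood of $f_0$ on which \eqref{ph} and \eqref{cb} hold with the same data, the bundles are uniformly transverse, and the maps and their inverses are bounded in $C^2$.

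To compare vectors at different points, embed $M$ isometrically in some $\R^D$. A linear map defined on a subspace of $\R^D$ is extended by zero on the orthogonal complement, and so becomes a $D\times D$ matrix. In particular, $x\mapsto Df_x$ is a Lipschitz matrix-valued function. We write $\slie(E)$ for the traceless endomorphisms of $E$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Invariance Principle}

Let $F=Df|E^c$. An \emph{invariant stable holonomy} for its projectivization $\PP(F)$ is a family of homeomorphisms $h^s_{x,y}:\PP(E^c_x)\to\PP(E^c_y)$, for $y\in W^s(x)$, such that
\[
h^s_{x,x}=\mathrm{id},\qquad h^s_{y,z}\circ h^s_{x,y}=h^s_{x,z},\qquad \PP(F_y)\circ h^s_{x,y}=h^s_{fx,fy}\circ\PP(F_x).
\]
For $x,y$ in the same local leaf, these maps must be uniformly H\"older and depend continuously on $(x,y)$. Unstable holonomies are defined symmetrically. We need the following case of \cite[Theorems B and C]{ASV}.

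\begin{inv}
Let $f\in CB^r_*(M)$, and suppose that $\PP(F)$ admits invariant stable and unstable holonomies. If $\lambda^c_1=\lambda^c_2$, there are probability measures $m_x$ on $\PP(E^c_x)$, defined for every $x\in M$ and weak$^*$ continuous in $x$, such that each holonomy from $x$ to $y$ sends $m_x$ to $m_y$.
\end{inv}

We call such a family $(m_x)$ \emph{continuous and bi-invariant}. In Section \ref{sec.coc} we obtain the holonomies from linear maps $H^s_{x,y}$ and $H^u_{x,y}$. Their composition along an $su$-path $\zeta$ is denoted by $H_\zeta$, or by $H^g_\zeta$ when the diffeomorphism $g$ has to be specified.

\subsection{Toy Model}

Fix a basis $Y_1,Y_2,Y_3$ of $\slie(\R^2)$ and put $Y_4=-Y_1-Y_2-Y_3$. Suppose that, for arbitrarily small $t>0$, the matrices $e^{tY_j}$ were holonomies of closed $su$-paths at a point $y$. Then $m_y$ would be invariant under $SL(2,\R)$, which is impossible. We do not construct such loops exactly. The following approximation will serve the same purpose.

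\begin{defn}\label{Ok}
For $k\geq1$, let $\OO_k$ be the set of $g\in\U$ with the following property. There are $t\in(0,1/k)$, a point $y$, a linear isometry $J:\R^2\to E^c_y$, and $su$-paths $\zeta_1,\dots,\zeta_4$ from $y$ to points $y_1,\dots,y_4$, such that
\begin{equation}\label{loops}
d(y,y_j)<t^k\quad\text{and}\quad\big\|H^g_{\zeta_j}J-J(I+tY_j)\big\|<t/k\qquad(1\leq j\leq4).
\end{equation}
\end{defn}

\subsection{Strategy of the proof}

In Section \ref{sec.pert} we show that each $\OO_k$ is open and dense. We build exponentially many short $su$-paths whose nodes never come back near them, and find by counting five with almost the same endpoint and holonomy. Changing the derivative at one node of four of them yields \eqref{loops}.

In Sections \ref{sec.acc} and \ref{sec.dis} we show that a map in $\bigcap_k\OO_k$ has no continuous bi-invariant family. Accessibility carries the almost closed loops to any point we like. We choose a point where a function $\int\varphi\,dm_x$ grows at most linearly, and there the failure to close up is harmless.

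\section{Center Derivative Cocycle}\label{sec.coc}

Let $P_x$ be the projection of $T_xM$ onto $E^c_x\oplus E^u_x$ along $E^s_x$. For $y\in W^s(x)$ and $n\geq0$, put
\[
H^{(n)}_{x,y}=Df^{-n}\circ P_{f^ny}\circ Df^n|E^c_x.
\]

\begin{prop}\label{hol}
Let $f\in\U$ and $y\in W^s(x)$. For every $v\in E^c_x$ there is a unique vector $H^s_{x,y}v\in E^c_y$ such that
\begin{equation}\label{char}
|Df^n(H^s_{x,y}v)-Df^nv|=o(\gamma_n(x))\quad\text{as }n\to+\infty.
\end{equation}
Moreover, there is $\tau<1$, and for each $\ell_0$ there is $C$, both uniform on $\U$, such that
\begin{equation}\label{conv}
\|H^s_{x,y}-H^{(n)}_{x,y}\|\leq C\ell\tau^n\quad\text{whenever }y\in W^s(x,\ell),\ \ell\leq\ell_0.
\end{equation}
\end{prop}

\begin{proof}
Write $x_n=f^nx$ and $y_n=f^ny$, and abbreviate $\gamma_n(x)$ to $\gamma_n$, and so on. The two orbits approach each other exponentially fast and the rate functions are smooth. So products of rates along the two orbits agree up to a bounded factor, and $d(x_n,y_n)\leq C\ell\nu_n$. Uniqueness follows, because a non-zero $w\in E^c_y$ has $|Df^nw|\geq\gamma_n|w|/C$.

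Choose $\tau<1$ with $\nu\leq\tau\gamma$ and $\nu\leq\tau\gamma\widehat\gamma$. Let $|v|=1$ and $v_n=Df^nv$. Then
\[
v_{n+1}=Df_{y_n}v_n+e_n,\qquad |e_n|\leq C\,d(x_n,y_n)|v_n|\leq C\ell\nu_n/\widehat\gamma_n\leq C\ell\tau^n\gamma_n.
\]
Since $P$ commutes with $Df$,
\[
H^{(n+1)}_{x,y}v-H^{(n)}_{x,y}v=Df^{-n-1}P_{y_{n+1}}e_n,
\]
and this vector has norm at most $C\ell\tau^n$. So $H^{(n)}_{x,y}v$ converges, at the rate \eqref{conv}, to some $v'\in E^c_y\oplus E^u_y$. Also
\[
|Df^nv'-P_{y_n}v_n|\leq\sum_{i\geq n}|Df^{n-i-1}P_{y_{i+1}}e_i|\leq C\sum_{i\geq n}\frac{\gamma_n}{\gamma_{i+1}}|e_i|=O(\tau^n\gamma_n).
\]
The remainder $w_n=v_n-P_{y_n}v_n$ lies in the sum of $E^s_{y_n}$ and the normal space to $M$. It satisfies $w_{n+1}=Df_{y_n}w_n+(I-P_{y_{n+1}})e_n$, so $|w_{n+1}|\leq\nu(y_n)|w_n|+C|e_n|$. Hence $|w_n|=O((n+1)\tau^n\gamma_n)$.

Thus $v'$ satisfies \eqref{char}. In particular $|Df^nv'|=O(1/\widehat\gamma_n)$, so $v'\in E^c_y$ by (F1).
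\end{proof}

The same construction for $f^{-1}$ defines $H^u_{x,y}$. The next statement holds for both families.

\begin{cor}\label{holcor}
The maps $H^s_{x,y}$ are linear isomorphisms with the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $H^s_{x,x}=\mathrm{id}$, $H^s_{y,z}H^s_{x,y}=H^s_{x,z}$ and $F_yH^s_{x,y}=H^s_{fx,fy}F_x$.
\item For legs of bounded length, $H^s_{x,y}$ is bounded and is continuous in $(f,x,y)$.
\item If $y\in W^s(x,\ell)$ and $\ell\leq1$, then $|H^s_{x,y}v-v|\leq C\ell^\beta|v|$ for $v\in E^c_x$, where $C$ and $\beta$ depend only on $f$.
\end{enumerate}
In particular, their projectivizations form an invariant holonomy for $\PP(F)$.
\end{cor}

\begin{proof}
Linearity and (a) follow from uniqueness in \eqref{char}, and (a) gives invertibility. Item (b) follows from \eqref{conv} and (F1). For (c), use \eqref{conv} with $n=0$, the identity $H^{(0)}_{x,y}v-v=(P_y-P_x)v$, and (F2).
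\end{proof}

\section{Perturbation}\label{sec.pert}

\begin{prop}\label{dense}
For every $k\geq1$, the set $\OO_k$ is open and dense in $\U$.
\end{prop}

Openness is immediate. By (F1) and Corollary \ref{holcor}(b), a nearby map has $su$-paths from $y$ with nearby nodes and holonomies, as well as a nearby isometry $J$. The inequalities \eqref{loops} are strict, so they persist.

The rest of this section proves density. Fix $k$, a map $f\in\U$ and a neighborhood $\mathcal V\subset\U$ of $f$. Choose an integer $q\geq2$ such that $h\circ f\in\mathcal V$ for every smooth conservative $h$ that is sufficiently $C^q$-close to the identity. Fix also a non-periodic point $o$. One exists because an unstable leaf contains at most one periodic point.

We work at a scale $\delta\to0$ and put
\[
t=\delta^q.
\]
All constants below are independent of $\delta$.

\subsection{$C^r$-elementary perturbations}

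\begin{lema}\label{elem}
Let $z$ be close to $o$ and let $X\in\slie(E^c_z)$ have bounded norm. There is a smooth conservative diffeomorphism $h$, supported in $B(z,\delta)$ and $O(\delta)$-close to the identity in $C^q$, such that $h(z)=z$ and $Dh_z$ equals $e^{tX}$ on $E^c_z$ and the identity on $E^s_z\oplus E^u_z$.
\end{lema}

\begin{proof}
Extend $X$ by zero on $E^s_z\oplus E^u_z$. The extension is traceless, and for $*=\omega$ it is infinitesimally symplectic by Lemma \ref{symp}. Work in a fixed Darboux or Moser chart about $o$. The linear vector field $w\mapsto Xw$ has a polynomial potential that depends linearly on $X$. This is a Hamiltonian if $*=\omega$, and a form of degree $\dim M-2$ if $*=\mu$.

Multiplying the potential by a fixed bump function gives a conservative field $V$. It is supported in a small fixed ball, is bounded in $C^q$, and equals $Xw$ near $0$. The field $w\mapsto t\delta\,V((w-z)/\delta)$ is conservative, is supported in $B(z,\delta)$, and has $C^q$ norm $O(t\delta^{1-q})=O(\delta)$. Let $h$ be its time-one map.
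\end{proof}

\subsection{Orbits that do not return}

Choose smooth 1-Lipschitz functions $a,b:M\to\R$ with $a(o)=0$, and continuous vector fields $V^u\in E^u$ and $V^s\in E^s$ on a neighborhood $U$ of $o$, such that on $U$
\begin{equation}\label{ab}
da(V^u)=1,\qquad da(V^s)=-1,\qquad db(V^u),\,db(V^s)\in[0.9,\,1.1].
\end{equation}
This is possible because $E^u_o$ and $E^s_o$ are independent. Indeed, prescribe the values at $o$, scale the functions down and the vectors up, extend and normalize the vectors, and shrink $U$. Let $\kappa\geq1$ bound $|V^u|$ and $|V^s|$. By Peano's theorem, applied inside the leaves, we can follow either field along a leaf for as long as we remain in $U$.

For $\rho>0$, consider the thin slab
\[
\Sigma=\{w\in B(o,\rho):|a(w)|\leq300\kappa\delta\}.
\]
We say that $w$ \emph{escapes forward} if $f^n(w)\notin\Sigma$ for all $n\geq1$, and that it \emph{escapes backward} if $f^{-n}(w)\notin\Sigma$ for all $n\geq1$.

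\begin{lema}\label{escape}
There is $\rho>0$ such that, for all small $\delta$ and all $x\in B(o,2\rho)$, some point of $W^u(x,\delta)$ escapes forward and some point of $W^s(x,\delta)$ escapes backward.
\end{lema}

\begin{proof}
Let $R=\kappa(300\kappa+2)+1$, and choose $N$ with $(\max\nu)^N,(\max\widehat\nu)^N\leq1/R$. Since $o$ is not periodic, we can choose $\rho$ so that $B=B(o,2\rho)$ lies in $U$ and is disjoint from $f(B),\dots,f^N(B)$. Assume $2R\delta<\rho$. We treat $W^u$, the other case being symmetric.

Let $x\in B$. Let $n\geq1$ be the first time at which the disk $\Delta=W^u(f^nx,R\delta)$ meets $\Sigma$. If there is no such time, $x$ itself escapes forward. Otherwise $\Delta\subset B$, so $n>N$ and $\Delta\subset f^n(W^u(x,\delta))$.

Starting from $f^nx$, follow whichever of $\pm V^u$ increases $|a|$, for time $(300\kappa+2)\delta$. We reach a point $x'\in B$ with $W^u(x',\delta)\subset\Delta\setminus\Sigma$. So $f^{-n}(W^u(x',\delta))$ is a compact subset of $W^u(x,\delta)$ whose $n$-th iterate misses $\Sigma$. For $0<i<n$, its $i$-th iterate lies in $W^u(f^ix,R\delta)$, which also misses $\Sigma$.

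Now repeat the argument with $x'$ in place of $x$. Either the process stops and provides the required point, or it gives nested compact subsets of $W^u(x,\delta)$ whose intersection escapes forward.
\end{proof}

\subsection{Choice of the $su$-paths}

Call $x$ a \emph{base point} if it escapes backward and $|a(x)|\leq\delta$. From a base point $x$ near $o$ we make five \emph{steps}, indexed by $j=0,\dots,4$. Each step has two legs, obtained from Lemma \ref{escape}.
\begin{enumerate}[label=(\roman*)]
\item Follow $V^u$ from $x$ until $a=(100+10j)\delta$. Then move by at most $\delta$ in the unstable leaf to a point $z_j$ that escapes forward.
\item Follow $V^s$ from $z_j$ until $a=0$. Then move by at most $\delta$ in the stable leaf to a point that escapes backward. This is a new base point.
\end{enumerate}
In both cases the field is followed for a time between $99\delta$ and $141\delta$. By \eqref{ab},
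\begin{equation}\label{leg}
\begin{gathered}
\text{each leg has length at most }142\kappa\delta,\\
\text{and }b\text{ increases along it by between }88\delta\text{ and }157\delta.
\end{gathered}
\end{equation}

Start at a base point in $W^s(o,\delta)$ and iterate this construction
\[
n=\lceil(\log\delta)^2\rceil
\]
times. We obtain a tree with $5^n$ branches, each of which is an $su$-path. Since $n\delta\to0$, all of them stay in $B(o,\rho/2)$ when $\delta$ is small, so the construction is legitimate. Since $n\delta^\beta\to0$, Corollary \ref{holcor}(c) shows that any path made of at most $4n$ legs of the tree, taken in either direction, has holonomy of norm at most $2$.

\begin{lema}\label{count}
For small $\delta$ there are five branches $\sigma_0,\dots,\sigma_4$ that coincide up to some base point $x$, continue with the five different steps from $x$, and have endpoints $y_0,\dots,y_4$ satisfying
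\[
d(y_j,y_0)\leq t^{k+1}\quad\text{and}\quad\|H_{\sigma_j}-H_{\sigma_0}\|\leq t^{k+1}.
\]
\end{lema}

\begin{proof}
The pairs (endpoint, holonomy) of the branches lie in a fixed bounded subset of $M\times\R^{D\times D}$. This set can be covered by at most $\delta^{-C}$ cells of diameter $t^{k+1}$. For small $\delta$ we have $(5/4)^n>\delta^{-C}$, so one cell receives more than $4^n$ branches. A subtree that uses at most four steps from each base point has at most $4^n$ branches. Hence the branches in this cell use all five steps from some base point.
\end{proof}

From now on $z_0,\dots,z_4\in W^u(x)$ are the nodes that follow this base point $x$, and $y=y_0$. For $1\leq j\leq4$, define $\zeta_j$ as follows. It goes from $y$ back along $\sigma_0$ to $z_0$, then by one unstable leg to $z_j$, and then along $\sigma_j$ to $y_j$. By Corollary \ref{holcor}(a), $H^f_{\zeta_j}=H_{\sigma_j}H_{\sigma_0}^{-1}$. Therefore
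\begin{equation}\label{almost}
|H^f_{\zeta_j}v-v|\leq2t^{k+1}|v|\quad\text{for all }v\in E^c_y.
\end{equation}

\begin{lema}\label{isolated}
The closed balls $B_i=\overline B(z_i,\delta)$, $1\leq i\leq4$, are pairwise disjoint. If $w$ is a node of some $\zeta_j$ and $f^l(w)\in B_i$ with $l\in\mathbb Z$, then $l=0$ and $w=z_i$.
\end{lema}

\begin{proof}
The values of $a$ at $z_0,\dots,z_4$ differ by at least $8\delta$, so the balls are disjoint and none contains another of these five points. By \eqref{leg}, $b(z_i)\leq b(x)+157\delta$, while every later node has $b\geq b(x)+176\delta$. This settles the case $l=0$.

Every point within $142\kappa\delta$ of $B_i$ lies in $\Sigma$. A node $w$ of type (i) escapes forward, so its forward iterates miss $B_i$. It also lies within $142\kappa\delta$, along its unstable leaf, of a point that escapes backward. Unstable distances shrink under $f^{-1}$, so its backward iterates miss $B_i$ too. The argument for a node of type (ii) is symmetric.
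\end{proof}

\subsection{Choice of the perturbation}

Let $Q_j:E^c_y\to E^c_{z_j}$ be the holonomy of $f$ along the part of $\zeta_j$ from $y$ to $z_j$, so that $\|Q_j^{\pm1}\|\leq2$. Choose an isometry $J:\R^2\to E^c_y$ and put
\[
X_j=(Q_jJ)\,Y_j\,(Q_jJ)^{-1}\in\slie(E^c_{z_j}).
\]
Let $h$ be the composition of the four maps given by Lemma \ref{elem} for the pairs $(z_j,X_j)$, and let $g=h\circ f$. Then $g\in\mathcal V$ for small $\delta$.

By Lemma \ref{isolated}, every node of $\zeta_j$ has the same orbit under $g$ as under $f$. Along these orbits $Dg=Df$, with one exception: on arrival at $z_j$ there is an extra factor $Dh_{z_j}$, which preserves the splitting. By the characterizations in (F1), the splittings of $f$ and $g$ coincide along these orbits, and $\zeta_j$ is an $su$-path for $g$.

The forward derivatives $Dg^l$, $l\geq0$, at the nodes are those of $f$. By \eqref{char}, the holonomies of the stable legs do not change. The backward derivatives change only at $z_j$, where $Dg^{-l}=Df^{-l}e^{-tX_j}$ on $E^c_{z_j}$ for $l\geq1$. By the unstable version of \eqref{char}, the holonomy from $z_0$ to $z_j$ is multiplied on the left by $e^{tX_j}$, and the other unstable legs keep their holonomies. Hence
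\[
H^g_{\zeta_j}J=H^f_{\zeta_j}\,Q_j^{-1}e^{tX_j}Q_j\,J=H^f_{\zeta_j}\,J\,e^{tY_j}=J(I+tY_j)+O(t^2),
\]
where the last equality uses \eqref{almost}. Also $d(y,y_j)\leq t^{k+1}<t^k$. So $g\in\OO_k$ for small $\delta$, which proves Proposition \ref{dense}. \qed

\section{Accessibility}\label{sec.acc}

The next statement concerns a single map $f\in\U$. No uniformity in $f$ is needed.

\begin{prop}\label{transport}
There are $C,\theta>0$ with the following property. For any $y,x\in M$ there is an $su$-path $\xi$ from $y$ to $x$ with $\|H_\xi^{\pm1}\|\leq C$. Moreover, for every $y'$ with $d(y,y')<1/C$, there is an $su$-path $\xi'$ from $y'$ to a point $x'$ such that
\begin{equation}\label{shadow}
d(x,x')+\|H_\xi-H_{\xi'}\|\leq C\,d(y,y')^\theta.
\end{equation}
\end{prop}

\begin{proof}
Call a path \emph{$N$-short} if it has at most $N$ legs, each of length at most $1$. We first prove \eqref{shadow} for any $N$-short $\xi$, with constants that depend only on $N$ and $f$, and with $\xi'$ having at most $N$ legs of length at most $2$. By induction it is enough to consider one leg, say a stable one.

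Take $x'$ from (F2), and put $\epsilon=d(y,y')+d(x,x')\leq C\,d(y,y')^\beta$. The matrix $H^{(n)}_{y,x}$ is a product of $2n+2$ bounded $\beta$-H\"older matrix functions, evaluated at iterates of $y$ and $x$ of order at most $n$. Since $f$ is Lipschitz, there is $\Gamma>1$ with $\|H^{(n)}_{y,x}-H^{(n)}_{y',x'}\|\leq C\Gamma^n\epsilon^\beta$. By \eqref{conv},
\[
\|H^s_{y,x}-H^s_{y',x'}\|\leq C\tau^n+C\Gamma^n\epsilon^\beta\quad\text{for every }n\geq0.
\]
Choosing $n$ with $\Gamma^n$ comparable to $\epsilon^{-\beta/2}$ bounds the right side by a constant times a positive power of $\epsilon$. This proves \eqref{shadow}.

It remains to find one $N$ such that any two points are joined by an $N$-short path. The endpoints of the $N$-short paths from a fixed point $p$ form a compact set, and these sets cover $M$ by accessibility. By Baire's theorem, one of them contains a non-empty open set $G$. Any $y\in M$ is joined to $G$ by an $su$-path. By the first part, all points near $y$ are joined to $G$ by paths with a bounded number of legs of bounded length. By compactness of $M$, every point is joined to $G$, and hence to $p$, by an $N$-short path with $N$ fixed. Concatenating two such paths finishes the proof.
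\end{proof}

\section{Disintegration}\label{sec.dis}

We first move the almost closed loops to an arbitrary point.

\begin{lema}\label{every}
Let $f\in\bigcap_k\OO_k$ and $x\in M$. There are $Z_1,\dots,Z_4$ that span $\slie(E^c_x)$ and have zero sum, a sequence of values $t\to0^+$, and for each of these values $su$-paths $\eta_j$ from $x$ to points $x_j$, such that
\[
d(x,x_j)=o(t)\quad\text{and}\quad H_{\eta_j}v=v+tZ_jv+o(t),
\]
uniformly over unit vectors $v\in E^c_x$.
\end{lema}

\begin{proof}
For each large $k$, take $t,y,J,\zeta_j,y_j$ from Definition \ref{Ok}. Proposition \ref{transport} gives a path $\xi$ from $y$ to $x$, and paths $\xi_j$ from $y_j$ to points $x_j$, with
\[
d(x,x_j)+\|H_{\xi_j}-H_\xi\|\leq Ct^{k\theta}=o(t)\quad\text{as }k\to\infty.
\]
Let $\eta_j$ be the reverse of $\xi$, followed by $\zeta_j$ and then by $\xi_j$. Put $T=H_\xi J:\R^2\to E^c_x$. By \eqref{loops},
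\[
H_{\eta_j}v=H_{\xi_j}H_{\zeta_j}H_\xi^{-1}v=v+t\,TY_jT^{-1}v+o(t).
\]
The maps $T^{\pm1}$ are bounded, so along a subsequence $T$ converges to an isomorphism $T_\infty$. Take $Z_j=T_\infty Y_jT_\infty^{-1}$.
\end{proof}

\begin{prop}\label{nofamily}
A map $f\in\bigcap_k\OO_k$ has no continuous bi-invariant family.
\end{prop}

\begin{proof}
Suppose that $(m_x)$ is such a family. We regard the $m_x$ as measures on $\PP(\R^D)$. Fix $p\in M$, and choose a unit vector $e\in E^c_p$ such that $m_p$ is not concentrated on the two lines $\R e$ and $e^\perp\cap E^c_p$. Of two vectors at angle $\pi/4$, at least one has this property. Define
\[
\varphi(v)=\frac{\langle v,e\rangle^2}{|v|^2},\qquad\Phi(x)=\int\varphi\,dm_x,\qquad L_x(Z)=\int D\varphi_v(Zv)\,dm_x([v]),
\]
where $Z$ is an endomorphism of $E^c_x$. The function $\Phi$ is continuous, with values in $[0,1]$. The functional $L_x$ is linear, and it vanishes on the identity because $\varphi$ is homogeneous of degree zero.

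We claim that $L_x\neq0$ for $x$ near $p$. Let $e_x$ be the orthogonal projection of $e$ to $E^c_x$, and let $S_xv=\langle v,e\rangle e_x$. The number $L_x(S_x)$ is continuous in $x$. A direct computation gives $D\varphi_v(S_pv)=2\varphi(v)(1-\varphi(v))$, so $L_p(S_p)>0$ by the choice of $e$. This proves the claim.

Now take $K$ large, and let $x$ maximize $\Phi-K\,d(\cdot,p)$ over $M$. Then $d(x,p)\leq1/K$, so $L_x\neq0$. By maximality and the triangle inequality,
\[
\Phi(x')-\Phi(x)\leq K\,d(x,x')\quad\text{for all }x'\in M.
\]
Apply Lemma \ref{every} at this point $x$. Since $H_{\eta_j}$ sends $m_x$ to $m_{x_j}$,
\[
tL_x(Z_j)+o(t)=\int\big(\varphi(H_{\eta_j}v)-\varphi(v)\big)\,dm_x([v])=\Phi(x_j)-\Phi(x)\leq K\,d(x,x_j)=o(t).
\]
So $L_x(Z_j)\leq0$ for each $j$. The $Z_j$ have zero sum, so all four values are zero. Together with the identity, the $Z_j$ span the endomorphisms of $E^c_x$. Thus $L_x=0$, a contradiction.
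\end{proof}

\section{Proof of the Theorems}

\subsection{Proof of Theorem B}

By Proposition \ref{dense}, the set $\bigcap_k\OO_k$ is residual in $\U$. Let $f$ belong to it. By Corollary \ref{holcor}, the cocycle $\PP(Df|E^c)$ admits invariant holonomies. By Proposition \ref{nofamily}, they preserve no continuous family of probability measures. The Invariance Principle then gives $\lambda^c_1>\lambda^c_2$. \qed

\subsection{Proof of Theorem A}

Let $f\in CB^r_\omega(M)$. If $\dim E^s\neq\dim E^u$, then $f$ is already non-uniformly hyperbolic, by Lemma \ref{symp}. Otherwise, Theorem B and Baire's theorem give maps $g\in CB^r_\omega(M)$, arbitrarily $C^r$-close to $f$, with $\lambda^c_1(g)>\lambda^c_2(g)$. By Lemma \ref{symp} these two numbers are opposite, so neither is zero. The stable and unstable exponents are non-zero by \eqref{ph}. Hence $g$ is non-uniformly hyperbolic. \qed

\section{Applications}

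For finite $r\geq2$, Liang, Marin and Yang \cite[Theorem A]{LMY} proved that non-uniform hyperbolicity is a $C^r$-open property in Marin's class $B^r_\omega(M)$. Their theorem does not assume a periodic point. Since $B^r_\omega(M)$ is an open subset of $CB^r_\omega(M)$, combining it with Theorem A gives the following.

\begin{cor}
For every integer $r\geq2$, the non-uniformly hyperbolic diffeomorphisms form a $C^r$-open and dense subset of $B^r_\omega(M)$.
\end{cor}

\begin{thebibliography}{LMY}

\bibitem[ASV]{ASV} A. Avila, J. Santamaria and M. Viana, \emph{Holonomy invariance: rough regularity and applications to Lyapunov exponents}, Ast\'erisque 358 (2013), 13--74.

\bibitem[AV1]{AV1} A. Avila and M. Viana, \emph{Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. 181 (2010).

\bibitem[AV2]{AV2} A. Avila and M. Viana, \emph{Stable accessibility with 2-dimensional center}, Ast\'erisque 416 (2020).

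\bibitem[BB]{BB} A. Baraviera and C. Bonatti, \emph{Removing zero Lyapunov exponents}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[B]{B} J. Bochi, \emph{$C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero centre Lyapunov exponents}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[BGV]{BGV} C. Bonatti, X. G\'omez-Mont and M. Viana, \emph{G\'en\'ericit\'e d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem[BW]{BW} K. Burns and A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010).

\bibitem[CIL]{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem[F]{F} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

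\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KS]{KS} B. Kalinin and V. Sadovskaya, \emph{Holonomies and cohomology for cocycles over partially hyperbolic diffeomorphisms}, arXiv:1408.5602.

\bibitem[L]{L} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, in Lyapunov exponents, Lecture Notes in Math. 1186, Springer, 1986.

\bibitem[LMY]{LMY} C. Liang, K. Marin and J. Yang, \emph{Lyapunov exponents of partially hyperbolic volume-preserving maps with 2-dimensional center bundle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1687--1706.

\bibitem[M]{M} K. Marin, \emph{$C^r$-density of (non-uniform) hyperbolicity in partially hyperbolic symplectic diffeomorphisms}, Comment. Math. Helv. 91 (2016); arXiv:1510.06300.

\bibitem[MP]{MP} K. Marin and M. Poletti, \emph{Invariance principle in dynamical systems}, Communications in Mathematics 34 (2026), no. 2, Paper no. 10; arXiv:2512.13862.

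\bibitem[P]{P} Ya. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977).

\bibitem[PSW]{PSW} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997).

\bibitem[S]{S} R. Saghin, \emph{On invariant holonomies between centers}, arXiv:2307.01321.

\bibitem[SW]{SW} M. Shub and A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. 139 (2000).

\bibitem[W]{W} A. Wilkinson, \emph{The cohomological equation for partially hyperbolic diffeomorphisms}, Ast\'erisque 358 (2013); arXiv:0809.4862.

\bibitem[Wu]{Wu} W. Wu, \emph{Modified Schmidt games and non-dense forward orbits of partially hyperbolic systems}, arXiv:1504.01835.

\end{thebibliography}

\end{document}
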